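\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\bn}{\mathbb{N}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On pair correlation, spacings and discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11K06; Secondary 11K38}
\keywords{Pair correlation, discrepancy, spacings, uniform distribution}

\begin{document}

\begin{abstract}
Grepstad and Larcher bounded the star-discrepancy of a sequence in $[0,1)$ in terms of the deviation of its pair correlations from the Poissonian ones. In this note we give a short proof of their theorem, with the same constant and for every $N$. We arrange the points in increasing order and apply one telescoping identity twice. No second moments, integrals or exponential sums are needed.
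\end{abstract}

\maketitle

\section{Introduction}
Pair correlations of sequences modulo one have received much attention since the work of Rudnick and Sarnak \cite{rs}. Given a sequence $(x_n)_{n\geq 1}$ in $[0,1)$, put
\begin{equation*}
 R_N(s) := \#\left\{ 1\leq l\neq m\leq N \,:\, \norm{x_l-x_m}<\frac{s}{N} \right\},
\end{equation*}
where $\norm{x}$ is the distance from $x$ to $\mathbb{Z}$. The sequence has \emph{Poissonian pair correlations} if $R_N(s)/N\to 2s$ as $N\to\infty$ for each $s>0$. Its \emph{star-discrepancy} is
\begin{equation*}
 D_N^* := \sup_{0\leq b\leq 1}\left| \frac{1}{N}\,\#\{1\leq n\leq N \,:\, x_n<b\} - b \right|,
\end{equation*}
and it is \emph{uniformly distributed} precisely when $D_N^*\to 0$ (see \cite{kn}).

That Poissonian pair correlations force uniform distribution was shown independently by Aistleitner, Lachmann and Pausinger \cite{alp} and by Grepstad and Larcher \cite{gl}. Shorter proofs were found later. Steinerberger \cite{st2} uses Plancherel's identity and Weyl's criterion. Marklof \cite{marklof}, and Hauke and Zafeiropoulos \cite{hz}, compute the second moment of the number of points in a moving interval and apply the Cauchy--Schwarz inequality. These later results are stated without a bound on $D_N^*$. The main theorem of \cite{gl} does give a bound, which is obtained by dividing $[0,1)$ into cells, grouping the cells into blocks and minimizing a sum of squares under constraints. Wei\ss{} \cite{weiss} carried that argument over to weak pair correlations, and Steinerberger \cite{st1} proved a different discrepancy bound using the heat kernel and LeVeque's inequality.

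Our aim is a simpler proof of the main theorem of \cite{gl}.

\begin{theorem}[Grepstad and Larcher]\label{thm:main}
Let $(x_n)_{n\geq 1}$ be a sequence in $[0,1)$, and let $F:\bn\times\bn\to\mathbb{R}^+$ be such that
\begin{equation}\label{eq:F}
 \max_{s=1,\ldots,L}\left| \frac{R_N(s)}{2s}-N \right| \leq F(L,N)
 \qquad\text{whenever } L\leq N/2 .
\end{equation}
If $N,K\in\bn$ satisfy
\begin{equation}\label{eq:K}
 \min\left( \frac12 N^{2/5},\ \frac{N}{F(K^2,N)} \right) \leq K \leq N^{2/5},
\end{equation}
then
\begin{equation*}
 ND_N^* \leq 5\max\left( N^{4/5},\ \sqrt{N\,F(K^2,N)} \right).
\end{equation*}
\end{theorem}

In \cite{gl} it is also assumed that $F$ increases in its first argument and that $N$ is sufficiently large. We need neither assumption.

We estimate the sum $R_N(1)+\cdots+R_N(K^2)$ from below. Combining many values of $s$ in this way amounts to giving pairs a triangular weight, a device already present in \cite{alp,gl,hz,marklof,st2}. In those papers the lower bound comes from a quadratic expression in the counting function, which then has to be related to the number of points in an interval. Here both steps are replaced by the linear identity
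\begin{equation}\label{eq:tele}
 \sum_{n=1}^{p}(y_{n+k}-y_n) = \sum_{n=1}^{k}(y_{n+p}-y_n).
\end{equation}
It holds for any real numbers $y_n$, since both sides equal $T_{p+k}-T_p-T_k$ with $T_j=y_1+\cdots+y_j$. The idea of telescoping the differences $y_{n+k}-y_n$ of an ordered set is borrowed from Lindstr\"om \cite{lind}. He used it to bound the size of Sidon sets, in place of the moving intervals of Erd\H{o}s and Tur\'an \cite{et}; see \cite{bfr} for an account. An analogue of Theorem \ref{thm:main} in that setting is Cilleruelo's discrepancy bound for dense Sidon sets \cite{cill}. We are not aware of an earlier use of Lindstr\"om's idea for the present problem.

The qualitative result follows at once.

\begin{corollary}[\cite{alp,gl}]
Poissonian pair correlations imply uniform distribution.
\end{corollary}

\begin{proof}
Fix $K\in\bn$, and let $F(L,N)$ be the larger of $N/K$ and the left hand side of \eqref{eq:F}. If the pair correlations are Poissonian, then for large $N$ we have $F(K^2,N)=N/K$, and \eqref{eq:K} holds. Theorem \ref{thm:main} gives $\limsup_{N\to\infty} D_N^*\leq 5/\sqrt{K}$, and $K$ was arbitrary.
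\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Put
\begin{equation*}
 M:=K^2, \qquad \eps:=\max\left( N^{-1/5},\ \sqrt{F(M,N)/N} \right).
\end{equation*}
We must show that $D_N^*\leq 5\eps$, so we may assume $\eps<1/5$. By \eqref{eq:K} we have $K\geq 1/(2\eps^2)\geq 1/\eps$ and $M\leq N^{4/5}\leq \eps N<N/2$. Together with \eqref{eq:F}, this gives
\begin{equation}\label{eq:hyp}
 \eps^{-2}\leq M\leq \eps N, \qquad
 R_N(s)\leq 2sN(1+\eps^2) \quad\text{for } s=1,\ldots,M.
\end{equation}

Suppose that $D_N^*>5\eps$. Then for some $b$, one of the intervals $[0,b)$ and $[b,1)$ contains $A>(a+5\eps)N$ of the points $x_1,\ldots,x_N$, where $a$ is its length. Translating all points modulo one does not change $R_N$, so we may take this interval to be $[0,a)$. List the points as $y_1\leq\cdots\leq y_N$, and put $y_{n+N}:=y_n+1$. Writing $t_+=\max(t,0)$, we define
\begin{equation*}
 S_k := \sum_{n=1}^{N}\left( \frac{M}{N}-(y_{n+k}-y_n) \right)_+
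 \qquad\text{for } 1\leq k<N .
\end{equation*}

We first bound $\sum_k S_k$ from above. The differences $y_{n+k}-y_n$ occurring here are the lengths of the two arcs joining each pair of points on the circle $\mathbb{R}/\mathbb{Z}$. For $s\leq M<N/2$, exactly $R_N(s)/2$ of them are therefore less than $s/N$. Moreover, any $d\geq 0$ is less than $s/N$ for at least $(M-Nd)_+$ of the values $s=1,\ldots,M$. Hence, by \eqref{eq:hyp},
\begin{equation}\label{eq:upper}
\begin{aligned}
 \sum_{k=1}^{N-1} S_k \leq \frac1N\sum_{s=1}^{M}\frac{R_N(s)}{2}
 &\leq (1+\eps^2)\,\frac{M(M+1)}{2} \\
 &\leq \frac{M(M-1)}{2}+2\eps^2M^2,
\end{aligned}
\end{equation}
where the last step uses $M\leq \eps^2M^2$ and $M+1\leq 2M$.

For a lower bound, keep only the first $p$ terms of $S_k$, where $1\leq p\leq N$. Using $t_+\geq t$ and \eqref{eq:tele}, we get
\begin{equation}\label{eq:lower}
 S_k \geq \frac{pM}{N}-\sum_{n=1}^{k}(y_{n+p}-y_n).
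\end{equation}
For $k<M$ we take $p=N$, which gives $S_k\geq M-k$. For $M\leq k\leq(1+\eps)M$ we have $k\leq 2\eps N<A$, and we take $p=A-k$. All the points appearing in \eqref{eq:lower} then lie in $[0,a)$, so
\begin{equation*}
 S_k \geq \frac{(A-k)M}{N}-ka > (a+3\eps)M-(1+\eps)Ma \geq 2\eps M .
\end{equation*}
The second range contains $\lfloor \eps M\rfloor+1>\eps M$ integers $k$. Adding up, we obtain
\begin{equation*}
 \sum_{k=1}^{N-1} S_k > \frac{M(M-1)}{2}+2\eps^2M^2 .
\end{equation*}
This contradicts \eqref{eq:upper}, and the theorem follows. \qed

\begin{remark}
The argument shows that \eqref{eq:hyp} alone implies $D_N^*\leq 5\eps$, for any $\eps>0$ and $M\in\bn$. This yields slightly more than Theorem \ref{thm:main}. Given $\delta>0$, choose $\eps=\max(2N^{-1/3},\sqrt{\delta})$ and $M=\lceil \eps^{-2}\rceil$. We may again assume $\eps<1/5$, and then $M\leq 2\eps^{-2}\leq\eps N$. Thus
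\begin{equation*}
 D_N^*\leq 5\max\left( 2N^{-1/3},\ \sqrt{\delta} \right)
\end{equation*}
as soon as $R_N(s)\leq 2sN(1+\delta)$ for $s=1,\ldots,M$, where $M\leq\lceil 1/\delta\rceil$. For comparison, \cite[Theorem 1]{st1} gives a bound of order $\delta^{1/3}+\delta^{-1/2}N^{-1/3}$ from the range $1\leq s\leq (8/\delta)\sqrt{\log N}$. With $\delta=F(K^2,N)/N$, condition \eqref{eq:K} gives $K\geq 1/\eps$ and hence $M\leq K^2$. The term $N^{4/5}$ in Theorem \ref{thm:main} may therefore be replaced by $2N^{2/3}$.
\end{remark}

\end{document}
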